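# A short proof that the convexity radius can be much smaller than the injectivity radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dibble proved that the ratio of convexity radius to injectivity radius can be arbitrarily small among compact Riemannian manifolds of any fixed dimension $n\ge2$. We give a short elementary proof. It uses explicit real-analytic metrics $g_m$ on the two-sphere with injectivity radius exactly $\pi/2$ and convexity radius less than $5/\sqrt m$.

## 1. Introduction

A subset of a compact Riemannian manifold $M$ is *strongly convex* if any two of its points are joined by a unique minimal geodesic of $M$, and that geodesic lies in the subset. The *convexity radius* $r(M)$ is the largest $R$ such that all open balls of radius less than $R$ are strongly convex. We write $\operatorname{inj}(M)$ for the injectivity radius.

### Previous work

Berger proved that $r(M)\le\frac12\operatorname{inj}(M)$ [1], and later pointed out that no example of strict inequality was known [2]. Dibble settled the question as follows.

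**Theorem A** (Dibble [4, Theorem 3.4]). *For every $n\ge2$ and $\varepsilon>0$ there is a compact $n$-dimensional Riemannian manifold $M$ with $r(M)/\operatorname{inj}(M)<\varepsilon$.*

Dibble starts with a closed hyperbolic manifold and uses Mal'cev's residual finiteness theorem to find a cover with large injectivity radius. He then applies Gulliver's theorem [6], which modifies the metric on a ball to create focal points but no conjugate points. A homotopy argument and Klingenberg's lemma bound the new injectivity radius from below. The Morse index theorem bounds the convexity radius from above.

Dibble also proves a formula for $r(M)$ in terms of the focal radius, which we do not need. Xu [8] later localized that formula, and refers to [4] for the global examples. I know of no other proof of Theorem A.

### What is new

Let $z$ be the height and $\theta$ the longitude on the unit sphere $S^2\subset\mathbb R^3$.

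**Theorem B.** *Let $m\ge 11$ be an integer and put $h=2-z^{2m}$. Then*

$$
g_m=\frac{dz^2}{h^2\,(1-z^2)}+\frac{1-z^2}{h}\,d\theta^2 \tag{1}
$$

*is a real-analytic metric on $S^2$, and*

$$
\operatorname{inj}(S^2,g_m)=\frac\pi2,\qquad r(S^2,g_m)<\frac5{\sqrt m}.
$$

Theorem A follows by taking the product with a flat torus. The whole proof is in Section 2. It needs no hyperbolic manifolds, group theory, gluing or index theory. It does not use Gulliver's theorem, and the curvature is never computed.

Section 3 is not needed for Theorem A. It shows that the same construction gives examples on every sphere $S^n$, uniformly close to the round metric. Dibble's examples, in contrast, are aspherical and have no conjugate points.

The idea is that every normal Jacobi field of $g_m$ is $h^{-1/2}$ times a function that oscillates no faster than a sine. The positive factor $h^{-1/2}$ creates no zeros, so conjugate points stay far apart. But it has a narrow peak at each pole, and this destroys the convexity of a small ball.

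Using a rotationally symmetric cap to separate focal points from conjugate points is Gulliver's idea, and applying it to Berger's question is Dibble's. The devices in Step 1, namely Clairaut's integral, Liouville's substitution and the Jacobi field of a Killing field, are classical.

### Textbook facts used

On an oriented surface we identify a normal Jacobi field along a unit-speed geodesic with its component $J$ along the unit normal $N$. Thus $\ddot J+KJ=0$, where $K$ is the Gauss curvature. We use three standard facts; see [3, 5].

* **Sturm comparison.** If $q\le1$, distinct zeros of a nonzero solution of $Y''+qY=0$ are at least $\pi$ apart.
* **Klingenberg's lemma** ([7]; [5, Chapter 13]). The injectivity radius of a compact manifold is the smaller of two numbers: the least length of a geodesic with conjugate endpoints, and half the least length of a nonconstant closed geodesic.
* **Hessian of the distance.** Let $\gamma$ be a unit-speed geodesic on a compact surface, with $\gamma(0)=p$. Let $J$ be a nonzero normal Jacobi field with $J(0)=0$. For $0<\rho<\operatorname{inj}$, the function $d(p,\cdot)$ is smooth near $\gamma(\rho)$. At that point its gradient is $\dot\gamma(\rho)$, and its Hessian takes the value $\dot J(\rho)/J(\rho)$ on $(N,N)$.

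## 2. Proof of Theorems A and B

Write $g=g_m$, and let $g_{\rm rd}=dz^2/(1-z^2)+(1-z^2)\,d\theta^2$ be the round metric. Put

$$
P=\frac{h-1}{1-z^2}=1+z^2+\dots+z^{2m-2}.
$$

Then (1) reads

$$
g=h^{-1}g_{\rm rd}-h^{-2}P\,dz^2, \tag{2}
$$

so $g$ is real-analytic on all of $S^2$. Since $1\le h\le2$, formula (1) gives $\frac14g_{\rm rd}\le g\le g_{\rm rd}$. By continuity this also holds at the poles, so $g$ is a Riemannian metric.

### Step 1. The Jacobi equation

Let $\gamma$ be a geodesic with arclength parameter $t$. Since $\partial_\theta$ is a Killing field, $c=g(\dot\gamma,\partial_\theta)$ is constant. Introduce a new parameter $\tau$ by $d\tau=h\,dt$. Dots denote $d/dt$, primes denote $d/d\tau$, and a subscript $z$ denotes $d/dz$.

**Lemma.** *A function $J$ is a normal Jacobi field along $\gamma$ if and only if $Y=\sqrt h\,J$ satisfies*

$$
Y''+qY=0,\qquad q=1+\tfrac12c^2h_{zz}. \tag{3}
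$$

*One solution of (3) is $Y=z'$.*

*Proof.* Off the poles $\dot\theta=ch/(1-z^2)$ and $\dot z=hz'$, so the unit-speed condition is

$$
z'^2=1-z^2-c^2h .
$$

At a pole both sides vanish. Differentiating gives $z'\,(z''+z+\frac12c^2h_z)=0$. We may cancel $z'$: the other factor is a continuous function of the unit vector $\dot\gamma$, and the unit vectors with $z'\ne0$ are dense in the unit tangent bundle. So $z''+z+\frac12c^2h_z=0$. Differentiating once more shows that $z'$ solves (3).

Now put $k=\sqrt h$ and $J=Y/k$. Then $\dot J=kY'-k'Y$ and $\ddot J=k^2(kY''-k''Y)$. Hence the Jacobi equation is equivalent to

$$
Y''+QY=0,\qquad Q=K/k^4-k''/k .
$$

It remains to show that $Q=q$. The normal component of the Killing field $\partial_\theta$ is a Jacobi field. Orient $S^2$ so that the area form is $dA=h^{-3/2}dz\wedge d\theta$. That component is then

$$
dA(\dot\gamma,\partial_\theta)=h^{-3/2}\dot z=z'/k.
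$$

So $z'$ solves both equations, and $(Q-q)z'=0$. Cancelling $z'$ as before gives $Q=q$. $\square$

### Step 2. The injectivity radius is $\pi/2$

*Conjugate points.* Since $h$ is a concave function of $z$, we have $q\le1$. By Sturm comparison, zeros of a nonzero solution of (3) are at least $\pi$ apart in $\tau$. Since $h\le2$, they are at least $\pi/2$ apart in arclength.

On the equator $q=1$ and $h=2$, so this bound is attained. Thus the shortest geodesic with conjugate endpoints has length $\pi/2$.

*Closed geodesics.* Suppose $z$ is not constant on a closed geodesic. A maximum point and a minimum point of $z$ divide the geodesic into two arcs. The nonzero solution $z'$ of (3) vanishes at both ends of each arc. So each arc has length at least $\pi/2$, and the geodesic has length at least $\pi$.

If $z$ is constant, the geodesic is a parallel. Its length $L(z)$ must then be critical among the lengths of parallels. But

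$$
\Big(\frac{2\pi}{L(z)}\Big)^2=\frac h{1-z^2}=\frac1{1-z^2}+P(z),
$$

and the derivative of the right side has the sign of $z$. So the geodesic is the equator, whose length is $\sqrt2\,\pi>\pi$.

Klingenberg's lemma now gives $\operatorname{inj}(S^2,g)=\pi/2$.

### Step 3. A small ball that is not convex

Put $\delta=1/\sqrt m$. Since $m\ge11$, we have $5\delta<\pi/2$. The meridian $\gamma(\tau)=(\sin\tau,0,\cos\tau)$ is a reparametrized geodesic with $c=0$. Its speed is $1/h$, so $\tau$ is the parameter of Step 1. Here (3) is $Y''+Y=0$. Therefore

$$
J(\tau)=\frac{\sin(\tau+4\delta)}{\sqrt{2-\cos^{2m}\tau}}
$$

is a Jacobi field. It vanishes at $p=\gamma(-4\delta)$ and is positive for $-4\delta<\tau\le\delta$.

Integrating $\tan u\ge u$ over $[0,\delta]$ gives $\cos\delta\le e^{-\delta^2/2}$. Hence

$$
2-\cos^{2m}\delta\ge2-e^{-1}>\tfrac{25}{16}.
$$

By concavity of the sine on $[0,\pi]$,

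$$
J(\delta)<\tfrac45\sin5\delta\le\sin4\delta=J(0).
$$

So $\dot J/J<0$ at some point $x=\gamma(\tau_0)$ with $0<\tau_0<\delta$. Since $h\ge1$, the meridian arc from $p$ to $x$ has length $\rho<5\delta<\pi/2$. By Step 2, $d(p,x)=\rho$.

Let $\sigma$ be a unit-speed geodesic perpendicular to $\gamma$ at $\sigma(0)=x$. At $u=0$, the function $u\mapsto d(p,\sigma(u))$ has value $\rho$, first derivative $0$, and second derivative $\dot J/J<0$. For small $\eta>0$, the minimal geodesic $\sigma|_{[-\eta,\eta]}$ therefore has both endpoints in the open ball $B(p,\rho)$, while its midpoint $x$ is not in that ball. Thus

$$
r(S^2,g)\le\rho<5/\sqrt m,
$$

and Theorem B is proved. $\blacksquare$

### Step 4. All dimensions

Let $M=(S^2,g_m)\times(\mathbb R/\pi\mathbb Z)^{n-2}$. The injectivity radius of a Riemannian product is the minimum of those of its factors, so $\operatorname{inj}(M)=\pi/2$. The inclusion of $S^2\times\{0\}$ in $M$ preserves distances. So the geodesic $\sigma$ of Step 3 is still minimal in $M$, and it shows that $r(M)<5/\sqrt m$. Hence

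$$
\frac{r(M)}{\operatorname{inj}(M)}<\frac{10}{\pi\sqrt m},
$$

which is less than $\varepsilon$ for large $m$. This proves Theorem A. $\blacksquare$

## 3. Complement: almost round spheres

**Theorem C.** *For every $n\ge2$ there is a sequence of real-analytic metrics on $S^n$ that converges uniformly to the unit round metric, and along which $\operatorname{inj}\to\pi$ and $r\to0$.*

*Proof.* First let $n=2$. Fix $0<a<\pi/4$, and use (1) with $h=1+a(1-z^{2m})$, where $m\ge2$. This multiplies $P$ by $a$. The function $h$ is concave and $1\le h\le1+a$. In particular,

$$
(1+a)^{-2}g_{\rm rd}\le g\le g_{\rm rd}.
$$

Step 1 is unchanged. In Step 2 the bound $\pi/2$ becomes $\pi/(1+a)$, and the equator has length $2\pi/\sqrt{1+a}>2\pi/(1+a)$. So $\operatorname{inj}=\pi/(1+a)$.

Choose $0<\delta<a$ with $\sin(a+\delta)<\sqrt{1+a}\,\sin a$. As $m\to\infty$ we have $h(\cos\delta)\to1+a$. So for large $m$ the meridian Jacobi field $J=\sin(\tau+a)/\sqrt{h(\cos\tau)}$ satisfies $J(\delta)<J(0)$. The argument of Step 3 gives $r<2a$. Letting $a\to0$ proves the case $n=2$.

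For general $n$, define $g$ on $S^n\subset\mathbb R^{n+1}$ by (2), with the same $h$ and $P$ and with $z$ the last coordinate. Call $S^n\cap V$ a *slice* if $V$ is a three-dimensional linear subspace containing the $z$-axis. Each slice is a copy of the surface just constructed. Every tangent vector of $S^n$ is tangent to a slice, so $g$ satisfies the same bounds as before.

Orthogonal maps that fix the $z$-axis pointwise are isometries of $g$. Each slice is the fixed set of such a map, so it is totally geodesic. Consequently every geodesic lies in a slice.

The inclusion of a slice preserves distances. Indeed, let $x,y\in S^n\cap V$. A minimal geodesic of $S^n$ joining them lies in some slice $S^n\cap W$. Take an orthogonal map that fixes $V\cap W$ pointwise and sends $W$ to $V$. It is an isometry fixing $x$ and $y$, and it moves the geodesic into $S^n\cap V$.

Thus a geodesic is minimal in $S^n$ exactly when it is minimal in a slice containing it. It follows that $\operatorname{inj}(S^n,g)=\pi/(1+a)$ and, as in Step 4, that $r(S^n,g)<2a$. $\blacksquare$
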